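\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{Convergent periodic orbit quantization of a chaotic system with strong pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic orbit quantization of three mutually touching disks has so far rested on numerical evidence. Harmonic inversion yields the lowest 29 levels, and strong pruning has been held to destroy the convergence of the cycle expansion. We prove that the expansion converges in spite of pruning. With any bound on the number of successive zeros in the symbolic code, a restriction also made in the numerical work, the Gutzwiller--Voros zeta function is holomorphic in a half plane that contains the whole real axis, and its cycle expansion converges there exponentially. Without such a bound, exponential convergence holds at every real wave number for arbitrarily weak damping per reflection. The proof uses neither a finite grammar nor a functional equation.
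\end{abstract}

\end{frontmatter}

\section{Introduction}

Gutzwiller's trace formula \cite{Gut} expresses the spectrum of a chaotic system through its classical periodic orbits. In a bound system, however, the orbits proliferate faster than their amplitudes decay, and the sum converges absolutely only beyond an ``entropy barrier'' in the complex wave number plane \cite{EA}. Cycle expansions \cite{CE} and harmonic inversion \cite{MMT} both presuppose that it can be continued across this barrier. For disk billiards, continuation has been proved when no disk eclipses another, so that the symbolic code is complete \cite{CP,DSW}. With grazing orbits, even the classical trace formula near a single orbit is a recent result \cite{Kan}. For one-dimensional maps, pruning can produce natural boundaries \cite{Dah}.

The standard test case is the closed three-disk billiard, which has three cusps and a strongly pruned code \cite{Han}. Tanner et al.\ \cite{Tan} obtained its lowest levels from a few short orbits and a functional equation. Weibert, Main, and Wunner \cite{WMW1,WMW2} reached 29 levels of $A_1$ symmetry by harmonic inversion of about five million orbits, admitting at most 20 (for the longer orbits 12) successive zeros in the code. Their result is numerical, and they regard pruning as an obstacle to the cycle expansion that more orbits cannot remove. To our knowledge, no convergence proof exists for either method in this system.

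The purpose of this Letter is to show that pure periodic orbit quantization of this billiard converges at all energies. Let $1\le N\le\infty$, and let $\mathcal P_n$ be the set of binary sequences of (not necessarily minimal) period $n$ that code unpruned orbits and have at most $N$ successive zeros. For the $A_1$ states put
\begin{align}
a_n(k)&=(-1)^n\sum_{\mathrm{po}\in\mathcal P_n}\frac{\mathrm e^{\mathrm iks_{\rm po}}}{|\det(M_{\rm po}-1)|^{1/2}},\label{an}\\
Z_N(z,k)&=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}a_n(k)\Big)=\sum_{n\ge0}b_n(k)z^n,\label{Z}
\end{align}
with $s_{\rm po}$ the length and $M_{\rm po}$ the monodromy matrix. Then $Z_N(1,k)$ is the Gutzwiller--Voros zeta function \cite{Vor}, and its logarithmic derivative is the periodic orbit sum analyzed in \cite{WMW1,WMW2}. The last series in (\ref{Z}) is the cycle expansion; $b_n$ involves only orbits with at most $n$ symbols.

\begin{theorem}
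There are numbers $\gamma_N$, with $\gamma_N>0$ for finite $N$ and $\gamma_\infty=0$, such that $Z_N$ continues holomorphically to
\begin{equation}
|z|\max(1,\mathrm e^{-\operatorname{Im}k})<\mathrm e^{\gamma_N}.\label{dom}
\end{equation}
On compact subsets of the domain for $N=\infty$, the $Z_N$ are bounded uniformly in $N$.
\end{theorem}

The proof extends the cluster method for forbidden words of Goulden and Jackson \cite{GJ}. It uses the ordering of symbol sequences that underlies pruning fronts \cite{Han,CGP}. Related continuations of unweighted zeta functions, under an entropy condition on the constraints, are due to Buzzi \cite{Buz}. Our main step is that each half of a minimal forbidden word determines the other half. The sum over such words is then controlled by the \emph{squares} of the semiclassical amplitudes, which are classical probabilities.

\section{Periodic orbits and forbidden words of the closed three-disk system}

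The disks have unit radius, so the table has diameter 1. A reflection is a point $x=(r,\varphi)$ of an open rectangle $R$. Here $r$ is the polar angle on the $60^\circ$ arc and $\varphi$ is the angle from the normal to the outgoing velocity, both counted counterclockwise. A trajectory is \emph{regular} if it is nowhere tangent to a disk.

We call the reflections \emph{sites} and put $c_j=\cos\varphi_j$. Flight $j$ joins sites $j$ and $j+1$ and has length $\tau_j$. The symbol $\sigma_j$ is 0 if the particle returns to the disk it came from, and 1 otherwise. The symmetry reduced angle is $\alpha_j=\pm\varphi_j$, with the sign determined by the side on which the previous disk lies. Projecting the line of centers on the flight and on its normal gives
\begin{equation}
\tau_j=\big[4-(\sin\alpha_j+(-1)^{\sigma_j}\sin\alpha_{j+1})^2\big]^{1/2}-\cos\alpha_j-\cos\alpha_{j+1}.\label{tau}
\end{equation}
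The billiard map $T$ has the derivative \cite{CM}
\begin{equation}
DT=-\frac1{c_{j+1}}\begin{pmatrix}\tau_j+c_j&\tau_j\\ \tau_j+c_j+c_{j+1}&\ \tau_j+c_{j+1}\end{pmatrix}.\label{DT}
\end{equation}

Up to signs, transverse deviations $(\xi,\theta)$ of position and direction are propagated by $\left(\begin{smallmatrix}1&\tau_j\\0&1\end{smallmatrix}\right)$ in a flight and by $\left(\begin{smallmatrix}1&0\\2/c_j&1\end{smallmatrix}\right)$ at a site. For a segment $u$ from one site to another, both included, let $\Lambda(u)$ be the lower left entry of the product. All entries are nonnegative. Hence for disjoint subsegments $u_1,\dots,u_q$, in this order,
\begin{equation}
\Lambda(u)\ge\prod_{i\le q}\Lambda(u_i)\prod_{i<q}\tau(u_i),\label{cut}
\end{equation}
where $\tau(u_i)$ is the flight following $u_i$. For a periodic orbit with product $\mathsf M$,
\begin{equation}
|\det(M_{\rm po}-1)|=\operatorname{tr}\mathsf M-2(-1)^{\sum\sigma_j}\ge\operatorname{tr}\mathsf M-2\ge\tau\Lambda,\label{det}
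\end{equation}
where $\Lambda$ belongs to the orbit opened at any flight $\tau$. Below, $C$ denotes various positive constants.

\subsection{Cusps and classical weights}

A \emph{run} of length $L$ is a segment with code $10^{L-1}1$. It consists of $L$ flights between the same two disks.

\begin{lemma}
The reflections of a run of length $L$ are at distance at least $1/(40L)$ from the cusp of its two disks. Its flights satisfy $\tau\ge\tau_0/L^2$, with $\tau_0=1/1600$.
\end{lemma}

\emph{Proof.} Put the centers of the two disks at $(X,Y)=(0,\pm1)$. The third disk then lies in $X\ge\sqrt3-1$, and the table in $|Y|\le1/2$. Each reflection of the run raises the velocity component $v_X$ by $2c_jX_j$. Suppose that the smallest $X_j$ is below $1/(40L)$, and follow the run from there.

As long as $1/X_j\ge19(L+1)$, we have $0\le v_X\le2/19$ and $|\mathrm dX/\mathrm dY|\le1/9$. A flight has vertical extent at most $X_j^2+X_{j+1}^2$. Therefore $X_{j+1}-X_j\le\frac29X_{j+1}^2$, which gives $1/X_j-1/X_{j+1}\le1$. The condition thus persists to the end of the run. The next flight cannot then reach the third disk, a contradiction. Finally, the vertical extent of a flight is at least $\min X_j^2$. \hfill$\square$

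We can now make $\mathcal P_n$ precise. A periodic sequence other than $\overline0$ is \emph{unpruned} if each of its finite pieces is the code of a regular trajectory. By compactness and Lemma 1, these trajectories have a limit orbit.

The limit is unique. For two limits with positions $q,q'$ and directions $e,e'$, the bounded quantity $(q-q')\cdot(e-e')$ increases by $(\tau+\tau')|e-e'|^2/2$ in a flight and by $(c+c')|q-q'|^2$ at a site. So $e-e'\to0$ at both ends, all increments vanish, and $e=e'$ throughout. The directions determine the normals on the $60^\circ$ arcs, so the orbits coincide. In particular the limit is periodic in the fundamental domain.

This definition includes all regular periodic orbits and excludes all that penetrate a disk. It fixes a convention for exactly tangent orbits, should any exist. An orbit with some $c_j=0$ has weight zero.

\begin{lemma}
Let $S_\ell$ be the sum of $\sup\Lambda^{-1}$ over all codes of length $\ell$ with at most $N$ successive zeros, the supremum being taken over regular trajectories with that code. There are $\gamma_N$, positive for finite $N$ and zero for $N=\infty$, such that $S_\ell\le C\mathrm e^{-2\gamma\ell}$ for each $\gamma<\gamma_N$.
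\end{lemma}

\emph{Proof.} Let $N=\infty$. We first restrict the suprema to trajectories with all $c_j,\tau_j\ge\delta$, where $\delta\le1/\ell$ is small, and show that the restricted sum is at most $\delta^{-C}$.

Choose one such trajectory for each code, starting on a fixed disk. Move its first and last reflection points independently by up to $\delta^5$, keeping the law of reflection but ignoring the disk not involved in a flight. Since
\[
\xi_{j+1}-\xi_j=\tau_j\theta_j,\qquad\theta_j-\theta_{j-1}=2\xi_j/c_j,
\]
the quantity $|\xi_j|=c_j|\mathrm dr_j|$ is largest at an end. The deformation can therefore be carried through. It changes all $r_j,\varphi_j,\tau_j$ by $O(\delta^4)$ and $\Lambda$ by a bounded factor. As $|\partial r_\ell/\partial\varphi_1|\le\Lambda/\delta$, the initial points fill an area of at least $\delta^{11}/(C\Lambda)$ in $R$.

These sets are disjoint for different sequences of disks. Indeed, a deformed flight penetrates an ignored disk by $O(\delta^4)$, whereas its continuation would penetrate the reflecting disk by at least $\delta^2/8$. So the initial point decides at every step which disk is hit. The bound follows because $R$ has finite area.

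For the full sum, remove initial and final zeros at the cost of a factor $(\ell+1)^2$. For large $\ell$, Lemma 1 then gives $\tau_j\ge\ell^{-3}$. Codes with $\sup\Lambda^{-1}\le2^{-\ell}$ contribute at most 1. For each other code choose a nearly maximizing trajectory with $\Lambda\le2^\ell$, and let $n(y)$ count its sites with $c_j<\mathrm e^{-y}$.

By (\ref{cut}), the sum of $n(y)$ over integers $y\ge3\log\ell+1$ is at most $\log\Lambda\le\ell$. Hence some such $y\le\sqrt\ell$ has $y\,n(y)\le C\ell/\log\ell$. Delete these $n(y)$ sites, and apply (\ref{cut}) and the restricted bound with $\delta=\mathrm e^{-y}$ to the remaining segments. Including the choice of the deleted sites, each segment costs at most $\mathrm e^{Cy}$. Thus $S_\ell\le\exp(C\ell/\log\ell)$.

For finite $N$ we use results of Baladi and Demers on finite horizon Sinai billiards with disjoint $C^3$ scatterers \cite[Theorem 1.1 and Section 5]{BD}. Write $h_\mu$ and $\chi_\mu$ for the entropy and Lyapunov exponent of an invariant probability measure, and $J^s$ for the stable Jacobian.
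\begin{itemize}
\item One has $h_\mu\le\chi_\mu$, with equality only for the Liouville measure.
\item Let $g$ be a sufficiently small multiple of a $C^1$ function. The sum of $\sup J^sT^\ell\exp(\sum_{j<\ell}g\circ T^j)$ over the homogeneous cells of continuity of $T^\ell$ has exponential growth rate $P=\max_\mu(h_\mu-\chi_\mu+\int g\,\mathrm d\mu)$, and the maximum is attained.
\end{itemize}
Drop $N+2$ sites at each end of our codes. The remaining reflections keep a fixed distance from all three cusps. For sites with symbol 1 this is Lemma 1, and for the others one also uses the convexity of $X$ along a run. Shave the disks slightly near the cusps so that they become disjoint, put them on a torus, and add scatterers outside the table to make the horizon finite. Our trajectories are unchanged, and $\Lambda^{-1}\le CJ^sT^\ell$ on them.

Take $g=0$ on the three disks and a small negative constant on the other scatterers. Every $\mu$ then has $h_\mu-\chi_\mu+\int g\,\mathrm d\mu<0$. So $P<0$, and we may take $\gamma_N=-P/2$. \hfill$\square$

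\subsection{Ordering of words}

At each site fix finitely many disjoint open intervals that fill $(-\pi/2,\pi/2)$ up to their end points. A \emph{letter} is a pair $w_j=(\sigma_j,J_j)$, with $J_j$ one of these intervals. A word is \emph{allowed} if some regular trajectory, including one more reflection at either end, has these symbols and $\alpha_j\in J_j$. Otherwise it is \emph{forbidden}. It is \emph{minimal forbidden} if, in addition, all its proper pieces are allowed.

Write $x\le y$ if $r_x\le r_y$ and $\varphi_x\le\varphi_y$. Write $x\preceq y$ if $r_x\le r_y$ and $\varphi_x\ge\varphi_y$. Any two points are comparable in one of these orders.

The ray from $x$ reaches distance $\varrho$ from the center of its disk at the polar angle $r+\varphi-\arcsin(\varrho^{-1}\sin\varphi)$, which increases with $r$ and $\varphi$. On the circle of radius $\varrho$ the table is one arc, bounded by the other two disks. Hence if $x$ flies regularly to the counterclockwise neighbor, so does every $y\ge x$. The same holds for the clockwise neighbor and $y\le x$. By (\ref{DT}), $T$ reverses $\le$ on each of these two sets. Time reversal gives the corresponding statements for $T^{-1}$ and $\preceq$.

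Fix the disks at sites $i-1$ and $i$. Let $A_u\subset R$ be the open set of points at site $i$ whose \emph{past}, read at sites before $i$, is $u$. Let $B_v$ be the open set of points whose \emph{future}, read from site $i$ on, is $v$. Then $uv$ is allowed if and only if $A_u\cap B_v\ne\emptyset$.

Order words of equal length lexicographically away from $i$. Within a letter compare first the disk and then the interval, and reverse the sense at each step. Then the future is monotone for $\le$ and the past for $\preceq$. For $x\in A_u\cap B_v$ and $y\in A_{u'}\cap B_{v'}$ this gives
\begin{equation}
u<u',\ v<v'\ \Rightarrow\ r_x<r_y,\qquad\quad u<u',\ v>v'\ \Rightarrow\ \varphi_x>\varphi_y.\label{ord}
\end{equation}
We call the two pairs of words \emph{concordant} in the first case and \emph{discordant} in the second.

Monotonicity also bounds the number of allowed words with a given code. For two trajectories with the same code, the sign of $(-1)^j(\varphi_j-\varphi_j')$ at any site persists at all later or at all earlier sites. So it changes at most once. Number the intervals at site $j$ by integers $n_j$, increasing with $(-1)^j\varphi_j$. A sequence with at most one sign change vanishes if its zeroth and first moments do. Hence $\sum n_j$ and $\sum jn_j$ determine the word. With $\ell$ sites and at most $K\ge2$ intervals per site,
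\begin{equation}
\#\{\text{allowed words with a given code}\}\le(\ell K)^C.\label{poly}
\end{equation}

The set $B_v$ is $\le$-convex, i.e., it contains every point between two of its points. Likewise $A_u$ is $\preceq$-convex. We show that both are path connected.

Suppose two points of a $\le$-convex set are $\preceq$-comparable. Clamping both coordinates to the rectangle they span maps the set into itself: a point that moves lands on one of the two, or between its old position and one of them. The same holds with the orders exchanged. Consequently, the intersection of a $\le$-convex and a $\preceq$-convex set is path connected if both sets are. For any two of its points span a rectangle inside one set, and a path in the other can be clamped to it.

The set $\mathcal L$ of points with a given first letter is path connected, since it is $\le$-convex and contains either the maximum or the minimum of any two of its points. Its image $T\mathcal L$ is $\preceq$-convex. Now $TB_v=T\mathcal L\cap B_{v'}$, where $v'$ is $v$ without its first letter. Connectedness of $B_v$ follows by induction, and that of $A_u$ by time reversal.

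Call $u$ and $v$ \emph{partners} if $uv$ is allowed. A partner is \emph{extreme} if it is the first or last among the partners of its length.

\begin{lemma}
Let $U$ and $V$ be $u$ and $v$ extended by one letter into the past and the future, respectively. If $v$ is a non-extreme partner of $U$, and $u$ a non-extreme partner of $V$, then $UV$ is allowed.
\end{lemma}

\emph{Proof.} Take $x_1,x_2\in A_U$ with futures $v_1<v<v_2$, and $y_1,y_2\in B_V$ with pasts $u_1<u<u_2$. Join $x_1$ to $x_2$ in $A_U$, and extend the path straight down from $x_1$ and straight up from $x_2$. Join $y_1$ to $y_2$ in $B_V$, and extend to the left from $y_1$ and to the right from $y_2$. The two extended paths connect opposite sides of $R$, so they cross.

By monotonicity, the vertical extensions avoid $B_v$ and the horizontal ones avoid $A_u$. The extensions also avoid each other, since (\ref{ord}) gives $\varphi_{x_1}<\varphi_{y_1}$, $r_{x_1}<r_{y_2}$, $r_{x_2}>r_{y_1}$, and $\varphi_{x_2}>\varphi_{y_2}$. Thus the crossing lies in $A_U\cap B_V$. \hfill$\square$

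\subsection{Rigidity of minimal forbidden words}

A \emph{window} is an interval of sites with one marked site, its \emph{pivot}. Its left and right \emph{halves} are the sites strictly between the pivot and the respective end.

\begin{lemma}
Let $w$ be minimal forbidden on $[a,b]$, with $b-a\ge2$. There is a sequence of windows that begins with $[a,b]$, loses one end site at each step, and finishes with at most three sites, with the following property. Given the letters at the pivot and the two ends, and a label with at most 144 values, the letters in either half of a window determine those in the other.
\end{lemma}

\emph{Proof.} Points with regular orbits that avoid all interval ends are dense. So the shorter partners of a word are exactly the truncations of its longer ones. In particular, a truncation of an extreme partner is extreme.

Let $i\ge a$ be the least index such that $w_{[i+1,b-1]}$ is an extreme partner of $w_{[a,i]}$. The index $b-1$ qualifies trivially. We take $i$ as pivot. If $i=a$, it suffices to shrink the window from the right. Otherwise $w_{[i,b-1]}$ is not extreme for $w_{[a,i-1]}$. By Lemma 3, $w_{[a+1,i-1]}$ is then extreme for $w_{[i,b]}$. This proves the property for the first window.

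To shrink it, we first show that $w_{[a,b-1]}$ reaches the boundary of its letter at the pivot. Let $A$ be the set of points at site $i$ with past $w_{[a,i-1]}$, and $\mathcal L$ the set with first letter $w_i$. Choose $x\in A$ with future $w_{[i,b-1]}$. This future is extreme, say largest, among those in $A\cap\mathcal L$. Some $x'\in A$ therefore has a larger first letter. The coordinatewise maximum of $x$ and $x'$ lies in $A\setminus\mathcal L$. Join $x$ to it by a path in $A$, clamped to their rectangle.

Until the path leaves $\mathcal L$, each of its points is a limit of regular points of $A\cap\mathcal L$ that are $\ge x$. These have the same future as $x$, by maximality. So trajectories with the word $w_{[a,b-1]}$ accumulate at the boundary of $\mathcal L$ in $R$. One of five positive quantities thus has infimum zero on them:
\begin{itemize}
\item the distance of $\varphi_i$ from the upper or the lower end of its interval;
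\item the distance of $\varphi_{i+1}$ from $\pi/2$ or from $-\pi/2$;
\item the distance of flight $i$ from the third disk.
\end{itemize}
Fix this quantity and $w_i$. Say that $(u,v)$ \emph{touches} if the infimum is zero for the word $uw_iv$. Touching passes to shorter words, and the remark on truncations holds for touching partners too.

In the first four cases, two discordant pairs cannot both touch. By (\ref{ord}) at site $i$ or $i+1$, all angles of one pair exceed all angles of the other. In the fifth case, two concordant pairs cannot both touch. By (\ref{ord}) at both sites, any flight of one pair has both ends nearer to the cusp of its two disks than any flight of the other. A fixed flight of the latter pair then separates all flights of the former from the third disk.

Suppose now that $(u,v)$ touches and $v$ lies between two other touching partners of $u$. A second touching partner of $v$ would produce both a concordant and a discordant pair. Hence in every touching pair, at least one word is an extreme touching partner of the other.

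Let $u_l$ and $v_r$ be the $l$ letters of $w$ before and the $r$ letters after the pivot, and consider the window $[i-l-1,i+r+1]$. We maintain the property that $v_r$ is extreme for $u_{l+1}$ and $u_l$ is extreme for $v_{r+1}$, each in the sense of allowed or of touching partners. This holds initially, and $(u_l,v_r)$ always touches. If $l>0$ and $v_r$ is an extreme touching partner of $u_l$, decrease $l$. Otherwise $u_l$ is extreme for $v_r$, and we decrease $r$, unless $l=r=0$. Truncation preserves the other half of the property.

The label records, for each direction, one of six kinds of partnership and the choice of first or last. \hfill$\square$

\section{Periodic orbit quantization by cluster expansion}

Fix $\gamma<\gamma_N$ and a large integer $m$. For finite $N$ take $\gamma>0$ and $m>N$. For the statements on $N=\infty$ and on uniformity take $\gamma<0$ and any $N$. Constants $C$ may depend on $\gamma$, but not on $m$, nor on $N$ when $\gamma<0$.

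\subsection{Reduction to pure pruning}

We first write the orbit weights as averages of indicator functions of allowed words.

A run is \emph{long} if $L>m$. The \emph{scale} of a flight is $L$ if it lies in a long run, and $m$ otherwise. The scale $M_j$ of a site is the larger scale of its two flights. For each $M\ge m$, divide $(-\pi/2,\pi/2)$ into bins of widths between $M^{-7}/2$ and $M^{-7}$. Choose the inner division points to avoid the countably many angles of periodic orbits.

Given thresholds $t_j\in[0,1)$, split each bin $(\beta,\beta+\delta)$ at site $j$ at the point $\beta+t_j\delta$. The resulting intervals define the letters. The words summed below use only the upper parts. Let $\bar\alpha_j$ be the midpoint of the bin and $\bar\tau_j$ the value of (\ref{tau}) at the midpoints, and put $\bar c_j=\cos\bar\alpha_j+M_j^{-6}$.

A word is \emph{locally allowed} if it satisfies three conditions:
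\begin{enumerate}
\item It has at most $N$ successive zeros, and any $m$ successive zeros lie in a long run.
\item Its long runs and its pieces of at most $m+1$ sites are allowed.
\item Each flight of scale $M$ has $\bar\tau_j\ge\tau_0/(2M^2)$.
\end{enumerate}
For periodic words, the third condition follows from the others by Lemma 1. On a flight of scale $M$, the radicand in (\ref{tau}) is at least $\bar\tau_j^2$ at the midpoints. So (\ref{tau}) is holomorphic for complex angles $\zeta_j$ within $2M_j^{-6}$ of the midpoints, and differs there from $\bar\tau_j$ by $O(M^{-4})$.

With $\tau_j$ evaluated at these angles and real variables $p_j$, define
\begin{align*}
G_j&=(4\pi)^{-1/2}\exp\big[-\tfrac14\cos\zeta_j\,(p_j-(-1)^{\sigma_j}p_{j-1})^2-M_j^{-3}(p_{j-1}^2+p_j^2)\big],\\
E_j&=-\exp\big[\mathrm ik\tau_j-\tfrac12\tau_jp_j^2+(M_j^{-3}+M_{j+1}^{-3})p_j^2\big].
\end{align*}
The terms with $M_j^{-3}$ cancel in a periodic product.

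We use the standard composition law for Gaussian kernels \cite{GY}. Take the product of the kernels $(c_j/4\pi)^{1/2}\mathrm e^{-c_j(p_j-p_{j-1})^2/4}$ and the factors $\mathrm e^{-\tau_jp_j^2/2}$ along a segment, and integrate over the inner variables. The result is
\begin{equation}
(2\pi\mathsf M_{21})^{-1/2}\exp\big[-(\mathsf M_{22}p^2-2pp'+\mathsf M_{11}p'^2)/(2\mathsf M_{21})\big],\label{gauss}
\end{equation}
with $\mathsf M$ the product of the stability matrices. Set $p'=\pm p$, integrate, and use (\ref{det}). This shows that the term of an orbit in (\ref{an}) equals $\int\prod_jc_j^{1/2}G_jE_j\,\mathrm dp_j$ at $\zeta_j=\alpha_j$.

Now apply Cauchy's formula on the circles $\zeta_j=\bar\alpha_j+M_j^{-6}\mathrm e^{\mathrm i\psi_j}$. The true angle $\alpha_j$ then enters only through
\[
h(\alpha)=(\cos\alpha)^{1/2}\,\frac{\zeta_j-\bar\alpha_j}{\zeta_j-\alpha}=\int\mathbf 1[\alpha\ge\beta+t\delta]\,\mu_j(\mathrm dt),
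\]
where $\mu_j$ has an atom $h(\beta)$ at $t=0$ and the density $\delta\,h'(\beta+t\delta)$. We have $\cos(\beta+t\delta)\ge\frac2\pi\delta\min(t,1-t)$ and $\bar c_j\ge M_j^{-6}$. Hence $|\mu_j|\le\bar c_j^{1/2}\nu$. Here $\nu$ is a fixed measure with an atom $1+C/m$ at zero and the density $Cm^{-1/2}[t(1-t)]^{-1/2}$. Its total mass is $1+O(m^{-1/2})$.

By uniqueness of the limit orbit, for almost all $t$ a periodic word has no forbidden piece exactly when its code is unpruned and the angles of that orbit lie in the closures of its intervals. Therefore
\begin{equation}
a_n(k)=\sum_w\int\chi(w,t)\prod_{j=1}^nG_jE_j\,\mu_j(\mathrm dt_j)\frac{\mathrm d\psi_j}{2\pi}\,\mathrm dp_j.\label{rep}
\end{equation}
The sum runs over $n$-periodic choices of symbols and bins. The indicator $\chi$ requires that the word be locally allowed and have no forbidden piece.

The terms with $M_j^{-3}$ absorb the errors made in replacing $\cos\zeta_j$ by $\bar c_j$:
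\begin{equation}
\begin{aligned}
|G_j|&\le(4\pi)^{-1/2}\exp\big[-\tfrac14\bar c_j(p_j-(-1)^{\sigma_j}p_{j-1})^2-\tfrac12M_j^{-3}(p_{j-1}^2+p_j^2)\big],\\
|E_j|&\le\mathrm e^{C|k|/m}\max(1,\mathrm e^{-\operatorname{Im}k})\exp\big[-\tfrac12(1-C/m)\bar\tau_jp_j^2\big].
\end{aligned}\label{GE}
\end{equation}
Let $\bar\Lambda(w)$ be $\Lambda$, or $\operatorname{tr}\mathsf M-2$ for a periodic word, evaluated with $\bar c_j$ and $(1-C/m)\bar\tau_j$. By (\ref{gauss}), the $p$-integrals are bounded by $\bar\Lambda^{-1/2}$.

For fixed thresholds, and locally allowed words $u$ on $\ell\le m$ given sites outside the long runs, we claim that
\begin{equation}
\sum_u\bar\Lambda(u)^{-1}\le m^C\mathrm e^{-2\gamma\ell}.\label{short}
\end{equation}
Choose a trajectory for each $u$. Its flights, and those of its $c_j$ that exceed $m^{-5}$, agree with the barred values up to factors $1+O(1/m)$. Cut out the other sites by (\ref{cut}). Each of them contributes at most $Cm^{-5}m^4=C/m$ to $\bar\Lambda^{-1}$. Apply Lemma 2 to the segments in between and sum over the set of removed sites. This gives $C\mathrm e^{-2\gamma\ell}(1+C/m)^\ell$. The choice of bins costs $m^C$ by (\ref{poly}), which proves (\ref{short}).

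\subsection{Clusters}

For a locally allowed periodic word, write
\begin{equation}
\chi=\sum_{\mathcal S}(-1)^{|\mathcal S|},\label{ie}
\end{equation}
where $\mathcal S$ runs over all sets of minimal forbidden pieces, taken modulo $n$. There are at most $n$ such pieces, none contains another, and each has more than $m+1$ sites. A flight is \emph{free} if it lies neither in a member of $\mathcal S$ nor in a long run. The free flights cut the word into \emph{blocks}.

The signs in (\ref{ie}) cancel almost completely. For a family of intervals on a line, the sum of $(-1)^{|\mathcal S|}$ over subfamilies covering a prescribed set is $0$ or $\pm1$. To see this, restrict the intervals to that set. If one is empty, the sum vanishes. If one contains another, the terms with the larger one cancel, and it can be discarded. Once there are no inclusions, at most one interval covers the first point. It must be chosen, and we continue by induction.

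So the coefficient of a block, or of a periodic word with a prescribed nonempty set of free flights, has modulus at most 1. If no flight is free, consider the pieces through one fixed flight. The terms cancel unless $\mathcal S$ contains none of them, one, or two consecutive ones. Each of these choices leaves a problem on a line, so the coefficient is at most $2n$.

The following estimate is the central step.

\begin{lemma}
Fix the thresholds. Consider locally allowed words of length $n\ge m$, open or periodic, in which all but at most $2m$ flights lie in long runs or in minimal forbidden pieces. Then
\[
\sum_w\bar\Lambda(w)^{-1/2}\le C_m\exp\big[(-\gamma+Cm^{-1}\log m)\,n\big].
\]
\end{lemma}

\emph{Proof.} From the minimal forbidden pieces of $w$, select an irredundant family with the same union. It covers each flight at most twice, so it has at most $2n/m$ members. Regard them as windows by Lemma 4. If $w$ is periodic and they cover every flight, shrink them one step at a time until one flight is uncovered. Open the word at an uncovered flight. In all cases we now have windows on a line, and only $O(m)$ sites lie outside the windows and long runs.

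Fix the following data:
\begin{itemize}
\item the positions of the long runs and all their letters;
\item the opening flight, and the positions, pivots, and labels of the windows;
\item the letters at the pivots, at the window ends, and at the uncovered sites.
\end{itemize}
There are $O(n/m)$ runs and windows, of total length $O(n)$. So their positions cost $\exp(Cn\log m/m)$. By (\ref{poly}), the letters in the long runs cost $\prod L^C$, which obeys the same bound. Every other fixed letter costs $m^C$. Altogether there are at most $C_m\exp(Cn\log m/m)$ choices of data.

Let $Q$ be the set of unfixed sites that lie in the right half of some window, and $P$ the set of the other unfixed sites. Every site of $P$ lies in a left half. Given the data, the letters on $P$ determine $w$: read from left to right and use Lemma 4 at each site of $Q$. Likewise the letters on $Q$ determine $w$, by reading from right to left.

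Split $P$ and $Q$ into $O(n/m+m)$ intervals $I$ of at most $m$ sites. The flights next to them have scale $m$. By (\ref{cut}) and (\ref{det}),
\[
\bar\Lambda(w)^{-1/2}\le C_m\mathrm e^{Cn\log m/m}\prod_{I\subset P}\bar\Lambda(w_I)^{-1/2}\prod_{I\subset Q}\bar\Lambda(w_I)^{-1/2}.
\]
Apply the Cauchy--Schwarz inequality to the sum over $w$ with given data. Both $w\mapsto w_P$ and $w\mapsto w_Q$ are injective. So the sum of the two products is at most
\[
\prod_{I\subset P\cup Q}\Big(\sum_u\bar\Lambda(u)^{-1}\Big)^{1/2}\le C_m\mathrm e^{Cn\log m/m}\,\mathrm e^{-\gamma(|P|+|Q|)},
\]
by (\ref{short}). For $\gamma<0$, the last factor is at most $\mathrm e^{-\gamma n}$. For $\gamma>0$ there are no long runs, so $|P|+|Q|=n-O(n/m+m)$. The claim follows in both cases. \hfill$\square$

\subsection{Proof of the theorem}

Take a compact subset of (\ref{dom}). Choose $\gamma$, and then $m$, so that on a neighborhood of it
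\[
|z|\max(1,\mathrm e^{-\operatorname{Im}k})\exp\big[-\gamma+C(1+|k|)m^{-1/2}\big]<1.
\]
Insert (\ref{ie}) into (\ref{rep}), and sort the terms of $\sum_nz^na_n/n$ by their number $q$ of free flights. The terms with $q<2m$ have coefficients that grow at most polynomially in $n$. By (\ref{GE}) and Lemma 5, they sum to a function $H(z,k)$ that is holomorphic on this neighborhood.

The other terms are traces of a transfer operator. A \emph{state} at a free flight consists of its variable $p$ and of the symbols, scales, bins, $t_j$, and $\psi_j$ of the preceding $m$ sites. Give the states the product measure built from $\mathrm dp$, $\nu$, $\mathrm d\psi/2\pi$, and the weight $M^{-9}$ for each bin of scale $M$. Apart from $\mathrm dp$, this measure is finite.

On the corresponding $L^2$ space, let $K_\ell$ append a block of $\ell$ sites to a state. Its weight is the coefficient of the block times the factors in (\ref{rep}) for the block and the entering flight. It also includes the indicator that the three local conditions hold at the new sites and flights, with no long runs other than those inside the block. This can be checked from the state and the block alone. Put $K=\sum_\ell z^\ell K_\ell$.

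For $\ell<m$, the weight is bounded and has Gaussian decay in the old and new $p$, by (\ref{GE}). So $K_\ell$ is bounded. For $\ell\ge m$, the new state lies inside the block, and $K_\ell$ has an integral kernel. By (\ref{gauss}), (\ref{GE}), and Lemma 5, its Hilbert--Schmidt norm is at most
\[
C_m\,\ell^{\,9m+C}\max(1,\mathrm e^{-\operatorname{Im}k})^\ell\exp\big[(-\gamma+C(1+|k|)m^{-1/2})\,\ell\big].
\]
The factor $\ell^{9m}$ accounts for the weights $M^{-9}$.

A product of $m$ operators $K_\ell$ with $\ell<m$ replaces the whole state. It too has a bounded kernel with Gaussian decay. Hence $K$ is a holomorphic family of bounded operators, $K^m$ is Hilbert--Schmidt, and $K^{2m}$ is of trace class.

Marking one of the $q$ free flights instead of one of the $n$ sites replaces the factor $1/n$ by $1/q$. The terms with $q\ge2m$ free flights therefore sum to $\operatorname{Tr}K^q/q$. For small $z$ we obtain
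\begin{equation}
Z_N(z,k)=\mathrm e^{-H(z,k)}\det\Big[(1-K)\exp\sum_{q<2m}\frac{K^q}{q}\Big].\label{fred}
\end{equation}
The operator in brackets has the form $1+K^{2m}f(K)$ with $f$ entire. So its Fredholm determinant is holomorphic \cite{Sim}, and (\ref{fred}) provides the continuation. For $\gamma<0$, none of the bounds depends on $N$. This proves the theorem. \hfill$\square$

\subsection{Consequences for quantization}

Cauchy's inequality gives, for every $\gamma<\gamma_N$ and uniformly for bounded $k$,
\begin{equation}
|b_n(k)|\le C\big[\mathrm e^{-\gamma}\max(1,\mathrm e^{-\operatorname{Im}k})\big]^n.\label{bn}
\end{equation}
For finite $N$, the undamped cycle expansion $\sum_nb_n(k)$ thus converges exponentially throughout $\operatorname{Im}k>-\gamma_N$. By Rouch\'e's theorem, every semiclassical eigenvalue in this half plane, however highly excited, is approximated by zeros of the truncated expansion with an error exponentially small in the cycle length. These zeros have no other limit points in the half plane.

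The same result supports the ansatz of harmonic inversion. The periodic orbit sum $\partial_k\log Z_N(1,k)$ is meromorphic in $\operatorname{Im}k>-\gamma_N$. Its only singularities there are simple poles, whose residues are the multiplicities of the eigenvalues. This is the property by which converged frequencies were selected in \cite{WMW1,WMW2}. For real $k$, and any $\rho<\mathrm e^{\gamma_N}$ with no zero of $Z_N(\cdot,k)$ on $|z|=\rho$, the residue theorem also gives
\[
a_n(k)=\sum_{|z_j|<\rho}z_j^{-n}+O(\rho^{-n}),
\]
where the $z_j$ are the zeros. For finite $N$, the pruned signal is therefore a finite sum of harmonics with unit amplitudes, plus a remainder that decays exponentially.

For $N=\infty$ all orbits are kept, however deep they enter the cusps. By (\ref{bn}), the expansion converges exponentially at every real $k$ for $z=\mathrm e^{-\eta}$, with arbitrarily small damping $\eta>0$. Moreover, $Z_N$ and $Z_\infty$ have the same coefficients up to order $N$. The uniform bound then shows that $Z_N\to Z_\infty$ exponentially in $N$ at any such damping.

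In conclusion, strong pruning does not prevent the convergence of periodic orbit quantization in the closed three-disk system, and no functional equation or mean density of states is needed. The result concerns the semiclassical zeta function itself. We have not computed new levels or bounded the semiclassical error, and zeros with $\operatorname{Im}k\le-\gamma_N$ are not covered. The proof gives no numerical value for $\gamma_N$, and the number of orbits still grows exponentially with the cycle length. Removing the cutoff and the damping simultaneously remains open. So does the extension to four touching spheres, proposed in \cite{WMW1}, where the planar ordering used here is not available.

\end{document}
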